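\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}\ }

\title{A classification of discrete Hirota bilinear equations\\ by the Laurent property and the degree growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the Laurent property is equivalent to integrability, in the sense of degree growth, for autonomous discrete Hirota bilinear equations on free lattices.
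Each of the two holds if and only if the equation is a reduction of the Hirota-Miwa equation or of the discrete BKP equation.
The rank of the lattice, the number of terms, the coefficients and the base field are arbitrary.
For all other equations the degrees grow exponentially, with a universal lower bound on the rate.
In particular, the Gale-Robinson recurrences are the only recurrences of Somos type that have the Laurent property or zero algebraic entropy, and the Somos-$k$ recurrence has positive entropy for every $k \ge 8$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Laurent property of a difference equation is the statement that all its iterates are Laurent polynomials in the initial values \cite{FZ}.
Its classical examples, the Somos and Gale-Robinson recurrences \cite{Gale}, are discrete Hirota bilinear equations.
They are reductions of two integrable equations on $\Z^3$: the Hirota-Miwa equation, or octahedron recurrence, and the discrete BKP equation, or cube recurrence \cite{Hirota,Miwa}.
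Fomin and Zelevinsky proved the Laurent property of these two equations \cite{FZ}, and it descends to all their reductions \cite{Mase16,Mase24}.
The reductions to $\Z$ also have zero algebraic entropy \cite{Mase16}; see \cite{Can} for recent work on their degrees.

In general, the Laurent property does not imply integrability.
For instance, $f_n f_{n-2} = f_{n-1}^3 + 1$ is a Laurent system with positive entropy \cite{Hone}, and non-integrable Laurent systems on lattices are among the main examples in \cite{Mase24}.
For bilinear equations, on the other hand, the two properties have been observed together.
Their relation is the subject of Mase's study \cite{Mase16}, which determines the non-autonomous coefficients for which the Hirota-Miwa and discrete BKP equations remain Laurent.

Much less is known about bilinear equations of other shapes.
Hietarinta and Zhang tested the equations on a $3 \times 3$ stencil for three-soliton solutions and found only reductions and limits of the above two equations \cite{HZ}.
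For a given small $k \ge 8$, a computation shows that the Somos-$k$ recurrence is not Laurent, and non-integrality for infinitely many $k$ was announced in \cite{Mourad}.
The period one seeds of Laurent phenomenon algebras give sufficient conditions for the Laurent property, and they have been classified in orders two and three and for certain binomials \cite{ACH}.
We know of no earlier classification of the bilinear equations with the Laurent property, or of those with zero entropy, even on $\Z$.

In this paper we carry out both classifications and find that they agree.
We begin with the setting.

\begin{assumption}\label{ass:equation}
Let $K$ be a field and let $L$ be a free $\Z$-module of finite rank.
We consider the equation
\begin{equation}\label{eq:lattice}
 f_h f_{h-w} = \sum_{i=1}^m \alpha_i f_{h-v_i} f_{h-w+v_i} \quad (h \in L),
\end{equation}
where $m \ge 2$, $\alpha_i \in K^\times$, $v_i, w \in L$, and the pairs $\{v_i, w-v_i\}$ are distinct.
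We allow $v_i = w - v_i$.
The set of shifts $V = \{v_i, w-v_i \mid 1 \le i \le m\}$ is assumed to generate $L$.
We also assume that some linear map $\tau \colon L \to \mathbb{R}$ is positive on $V$, and we fix one with $\tau(w) = 1$.
\end{assumption}

\begin{remark}
The existence of $\tau$ is equivalent to the linear independence of $V$ over $\Z_{\ge 0}$ required in \cite{Mase16,Mase24}, where the shifts carry the opposite sign.
It only fixes a direction of evolution.
Indeed, given a Hirota bilinear equation, one can take a generic $\tau$ and move to the LHS the term containing the point where $\tau$ is largest.
\end{remark}

\begin{definition}[light-cone regular domain \cite{FZ,Mase24}]
Let $S = \operatorname{span}_{\Z_{\ge 0}} V$, and write $h \le h'$ when $h'-h \in S$.
A nonempty set $H \subset L$ is \emph{light-cone regular} if $H + S \subset H$ and each point of $H$ has only finitely many points of $H$ below it.
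The initial variables are the $f_h$ with $h$ in
\[
 H_0 = \{h \in H \mid h - w \notin H\}.
\]
The equation has the \emph{Laurent property} on $H$ if $f_h \in K[f_g^{\pm1} \mid g \in H_0]$ for all $h \in H$.
\end{definition}

\begin{definition}[degree growth, cf.\ \cite{MaseDeg}]
Let $o$ be a minimal element of a light-cone regular domain.
For $s \in S$, let $\delta(s)$ be the degree of $f_{o+s}$ as a rational function of the single initial variable $f_o$.
It depends neither on the domain nor on $o$ (Lemma~\ref{lem:cone}).
We put
\[
 \Delta(r) = \max\{\delta(s) \mid s \in S,\ \tau(s) \le r\}.
\]
\end{definition}

\begin{definition}[BKP type]
Equation \eqref{eq:lattice} is of \emph{BKP type} if $m = 2$, or if $m = 3$ and
\[
 v_1 + v_2 + v_3 = w
\]
holds after some of the $v_i$ are replaced by $w - v_i$.
\end{definition}

By \cite[Proposition~3.3]{Mase16}, these are exactly the reductions of the Hirota-Miwa equation ($m=2$) and of the discrete BKP equation ($m=3$).
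We can now state the classification.

\begin{theorem}\label{thm:main}
For equation \eqref{eq:lattice}, the following conditions are equivalent.
\begin{enumerate}
\item[(1)] It is of BKP type.
\item[(2)] It has the Laurent property on every light-cone regular domain.
\item[(3)] It has the Laurent property on some light-cone regular domain.
\item[(4)] $\Delta(r) = O(r^2)$.
\item[(5)] $\limsup_{r \to \infty} \Delta(r)^{1/r} < 9/4$.
\end{enumerate}
\end{theorem}

The implication (1)$\Rightarrow$(2) is the known result recalled above, and (1)$\Rightarrow$(4) is an easy consequence of it.
What is new is that each of (3) and (5) implies (1).
The essential case is $L = \Z$, where we also allow non-autonomous coefficients.

\begin{theorem}\label{thm:rank1}
Let $N$ be a positive integer and let $A$ be a set of at least two integers in $[1, N/2]$.
Consider the recurrence
\begin{equation}\label{eq:somos}
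 x_j x_{j-N} = P_j = \sum_{v \in A} \alpha_{j,v}\, x_{j-v} x_{j-N+v} \quad (j \ge N)
\end{equation}
with initial variables $x_0, \ldots, x_{N-1}$ and arbitrary $\alpha_{j,v} \in K^\times$.
Suppose that its shifts are not of BKP type, and let $a = \min A$.
\begin{enumerate}
\item[(1)]
The singularity $x_N = 0$ is never confined.
More precisely, $x_{2N}$ has a pole along the hypersurface $P_N = 0$, and infinitely many iterates have a zero or a pole there.
\item[(2)]
$x_{2N+a}$ is not a Laurent polynomial in $x_0$ over $K(x_1, \ldots, x_{N-1})$.
\item[(3)]
$\limsup_{n \to \infty} (\deg_{x_0} x_n)^{1/n} \ge (9/4)^{1/N}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:examples} applies these theorems to concrete equations.
Theorem~\ref{thm:rank1} is proved in Section~\ref{sec:proofs}.
In Section~\ref{sec:reductions} we deduce Theorem~\ref{thm:main} from it by taking a suitable reduction.
Appendix~\ref{app} collects the elementary algebra that we use.

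\section{Examples}\label{sec:examples}

\begin{example}[Somos recurrences]
The general recurrence of Somos type and order $k$ is
\begin{equation}\label{eq:somosk}
 x_n x_{n-k} = \sum_{1 \le v \le k/2} \alpha_v x_{n-v} x_{n-k+v} \quad (\alpha_v \in K).
\end{equation}
It is a Gale-Robinson recurrence if the RHS has at most two nonzero terms, or if it has three, with indices $a_1 < a_2 < a_3$ such that
\[
 a_3 = a_1 + a_2 \quad \text{or} \quad a_3 = k - a_1 - a_2.
\]
This is always so for $k \le 7$.
For $k = 8$, the index sets $\{1,2,3\}$ and $\{1,3,4\}$ are of this kind, whereas $\{1,2,4\}$, $\{2,3,4\}$ and $\{1,2,3,4\}$ are not.
\end{example}

The degree of an iterate in one variable is at most its total degree, which defines the algebraic entropy \cite{BV}.
Theorem~\ref{thm:rank1} therefore gives the converse of the results of \cite{FZ,Mase16} on Gale-Robinson recurrences.

\begin{corollary}
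If \eqref{eq:somosk} is not a Gale-Robinson recurrence, then $x_{2k}$ is not a Laurent polynomial in $x_0, \ldots, x_{k-1}$, and the algebraic entropy is at least $\frac1k \log \frac94$.
This applies to the Somos-$k$ recurrence, in which all $\alpha_v = 1$, for every $k \ge 8$.
\end{corollary}

\begin{example}[$3 \times 3$ stencil]
Take $L = \Z^2$, $w = (2,2)$ and
\[
 v_1 = (1,0), \quad v_2 = (0,1), \quad v_3 = (1,1), \quad v_4 = (2,0).
\]
With all four terms on the RHS, the equation is not of BKP type.
Reducing modulo $2$, we see that deleting one term gives an equation of BKP type only if that term is the fourth.
This agrees with the three-soliton analysis in \cite{HZ}.
\end{example}

\begin{example}[Toda type equations]
Let $\mathbf{e}_1, \ldots, \mathbf{e}_d$ be the standard basis of $\Z^d$ and consider
\[
 f_{t,\mathbf{n}} f_{t-2,\mathbf{n}} = \sum_{i=1}^d \alpha_i f_{t-1,\mathbf{n}+\mathbf{e}_i} f_{t-1,\mathbf{n}-\mathbf{e}_i}.
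\]
The $t$-coordinates show that no three shifts add up to $w$.
For $d \ge 3$, the equation is therefore neither Laurent nor integrable, whatever the nonzero coefficients are.
\end{example}

The next example shows the main difficulty in the proof.

\begin{example}\label{ex:lyness}
For $x_n x_{n-7} = x_{n-1} x_{n-6} + x_{n-3} x_{n-4}$, the Laurent polynomial $x_7$ divides $x_9$, and the multiplicity of this factor in later iterates is unbounded \cite[Example~2.5]{Mase24}.
Thus a single singularity can make the leading terms of the RHS cancel again and again, at intervals shorter than the order of the recurrence.
\end{example}

\section{Proofs}\label{sec:proofs}

Our lower bound for the degrees comes from counting zeros and poles, an idea due to Halburd \cite{Halburd} that has been extended to unconfined singularities \cite{RGWMS} and to lattices \cite{MaseDeg}.
That method starts from an explicit singularity pattern, which is not available for a general recurrence.
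We prove an inequality instead: between two cancellations of leading terms, sufficiently many terms of the recurrence must fail to be leading.
The leading coefficients of a solution satisfy a recurrence from which some terms are missing, so we first study such recurrences.

\begin{notation}[bilinear system]
Fix integers $N$ and $a$ with $1 \le a < N/2$, and write $y_n = x_{n-N}$.
A \emph{bilinear system} consists of one equation for each time $j$,
\[
 x_j y_j = P_j = \sum_{v \in A_j} \alpha_{j,v}\, x_{j-v}\, y_{j+v},
\]
where $A_j$ is a nonempty set of integers in $[a, N/2]$ and $\alpha_{j,v} \in K^\times$.
The summand with index $v$ is the \emph{$v$-term}.
We write $R_j$ for $P_j$ minus its $(\min A_j)$-term, and we put
\[
 W_j = (x_{j-N+1}, \ldots, x_j).
\]
The symbol $\sim$ denotes equality up to a factor in $K^\times$.
\end{notation}

We use the following facts freely.
\begin{itemize}
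\item
The variables of $P_j$ have indices in $[j-N+a, j-a]$, and each occurs in only one term.
Hence a sum of two or more terms of $P_j$ is irreducible.
\item
Give $x_n$ the \emph{weight} $n$.
Every term of $P_j$ then has weight $2j - N$.
\item
If a solution has $x_j, y_j \ne 0$, then its entries in $W_{j-1}$ and in $W_j$ generate the same field.
\item
\emph{Time reversal} $x_n \mapsto x_{\ell-N-n}$, for any integer $\ell$, turns a bilinear system into another one, time $j$ becoming time $\ell - j$.
\end{itemize}

\begin{definition}[singular solution]
Suppose that $a \in A_i$ and $\# A_i \ge 2$.
Let $(\xi_n)_{i-N<n<i}$ be the generic point of the hypersurface $P_i = 0$, let $\xi_i = 0$, and define $\xi_j$ for $i < j < i+N$ by the system.
No division by zero occurs.
We call $\xi$ the \emph{singular solution at $i$}.
\end{definition}

Solving $P_i = 0$ gives
\begin{equation}\label{eq:solve}
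 \xi_{i+a-N} \sim R_i(\xi)/\xi_{i-a}.
\end{equation}
The equations at times $i < j < i+a$ involve neither $x_i$ nor $x_{i+a-N}$.
Therefore
\begin{equation}\label{eq:free}
 \text{the $\xi_n$ with $i+a-N < n < i+a$, $n \ne i$, are algebraically independent over $K$.}
\end{equation}

The next lemma says that a zero at time $i$ can return only for a combinatorial reason.
Let $I_i$ be the ideal $(x_{i-a}, x_i, x_{i+a})$ of the polynomial ring in all the $x_n$.
Thus $P_j \in I_i$ means that each term of $P_j$ contains one of these three variables.

\begin{lemma}\label{lem:three}
Let $\xi$ be the singular solution at $i$, and let $i < \ell < i+N+a$ with $\ell \ne i+N$.
Suppose that $P_\ell \notin I_i$, and that $P_j \notin I_i$ for $i+a < j < \ell$.
Then $P_\ell(\xi) \ne 0$.
\end{lemma}

\begin{proof}
We may assume that $i = 0$.
By \eqref{eq:free}, we can regard the $\xi_n$ as rational functions of $\epsilon = \xi_{-a}$ over the field generated by the other elements listed there.
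Call the indices $-a$, $0$, $a$ and $N-a$ special.
By \eqref{eq:solve} we have $\xi_a \sim \epsilon P_a(\xi)/R_0(\xi)$, so $\xi_{-a}$, $\xi_0$ and $\xi_a$ vanish at $\epsilon = 0$.

Let $j_0 = \max(a, \ell-a)$, which is less than $N$.
We claim that for $a \le j \le j_0$, the non-special entries of $\xi$ in $W_j$ have finite, algebraically independent values at $\epsilon = 0$.
For $j = a$ this is \eqref{eq:free}.
Let $j > a$ and assume the claim for $j-1$.
The polynomial $P_j$ does not involve $x_{N-a}$ and is not in $I_0$, so $P_j(\xi)$ is finite and nonzero at $\epsilon = 0$.
If $j \ne N-a$, then $j$ and $j-N$ are both non-special, and the claim passes to $j$.
If $j = N-a$, then the non-special entries do not change, and $\xi_{N-a}$ has a pole at $\epsilon=0$.

Now $P_\ell$ is a polynomial in $W_{j_0}$.
If it does not involve $x_{N-a}$, then $P_\ell(\xi)$ has a nonzero value at $\epsilon = 0$, because $P_\ell \notin I_0$.
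If it does, then $\ell > N$, and the variable multiplying $x_{N-a}$ has index $2\ell-2N+a > a$.
This term has a pole and all other terms are finite, so again $P_\ell(\xi) \ne 0$.
\end{proof}

We next describe the situation between two consecutive cancellations.

\begin{definition}[link]
A \emph{link of length $\ell > 0$} is a sequence $(\eta_n)_{-N<n<\ell}$ of nonzero elements of an extension field of $K$ such that
\begin{itemize}
\item $\eta$ satisfies the equations at the times $0 < j < \ell$,
\item $P_0(\eta) = P_\ell(\eta) = 0$,
\item the field $K(\eta)$ has transcendence degree $N-1$ over $K$.
\end{itemize}
\end{definition}

Given a link, the algebraic relations among the entries of $\eta$ in $W_j$ ($0 \le j < \ell$) are generated by one irreducible polynomial $F_j \in K[W_j]$, which is not a monomial.
We have $F_0 \sim P_0$ and $F_{\ell-1} \sim P_\ell$.
Write $F_{j-1} = \sum_{s=0}^{d} g_s y_j^s$ with $g_d \ne 0$.
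If $d = 0$, then $F_j \sim F_{j-1}$.
If $d > 0$, we call $j$ an \emph{event}, and Lemma~\ref{lem:transform} gives
\begin{equation}\label{eq:transform}
 F_j \sim \gamma^{-1} \sum_{s=0}^d g_s P_j^s x_j^{d-s}, \qquad \gamma = \gcd_s (g_s P_j^s), \qquad \gamma \mid P_j^d.
\end{equation}
This rule is modelled on the mutation of exchange polynomials in \cite{FZ,LP,ACH}.
There it yields sufficient conditions for the Laurent property, and here it will yield necessary ones.
Each $F_j$ is homogeneous in both degree and weight.

Suppose that $P_j$ is irreducible.
Then $\gamma \sim P_j^{k_j}$ with $0 \le k_j \le d$.
With $e_j = d - k_j$, the relation $x_j y_j = P_j$ turns \eqref{eq:transform} into
\begin{equation}\label{eq:birth}
 F_j \sim F_{j-1}\, x_j^{e_j}\, y_j^{-k_j}.
\end{equation}
We call $j$ a \emph{birth} of multiplicity $e_j$ if $e_j > 0$, and a \emph{death} of multiplicity $k_j$ if $k_j > 0$.
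An event can be both.
Time reversal takes links to links and exchanges births and deaths.
The following properties are immediate from \eqref{eq:transform}.
\begin{itemize}
\item[(L1)]
If $j$ is a birth, then $F_j \in (x_j, P_j)$, and every variable of $P_j$ occurs in $F_j$.
\item[(L2)]
Let $y_n$ occur in $F_i$, with $n < \ell$.
If, for all $i < j < n$, the polynomial $P_j$ is irreducible and $j$ is not a death, then $n$ is an event.
\item[(L3)]
There is an event, since $P_0 \not\sim P_\ell$.
The first one is $p = \min A_0$, and
\begin{equation}\label{eq:first}
 F_p \sim (\alpha_{0,p}\, x_{-p} P_p + x_p R_0)/\gamma, \qquad \gamma = \gcd(P_p, R_0).
\end{equation}
Here $\gamma \sim 1$ unless $P_p$ and $R_0$ are both monomials, because their weights differ.
In particular, if $P_p$ is irreducible, then $p$ is a simple birth and not a death.
\end{itemize}

The BKP condition enters through the following proposition.
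Its system is \eqref{eq:somos} with the terms containing $x_0$ removed.

\begin{proposition}\label{prop:confine}
Let $A = \{a_1 < \cdots < a_m\}$ with $m \ge 3$.
Suppose that $A_0 = A_N = A$, that $A_j = A \setminus \{j, N-j\}$ for $0<j<N$, and that there is a link of length $N$.
Then $m = 3$ and $a_3 \in \{a_1+a_2,\ N-a_1-a_2\}$.
\end{proposition}

\begin{proof}
All the $P_j$ are irreducible, and the hypotheses are invariant under time reversal.

\step{1}
We determine the first three events.
By (L3), $a_1$ is a simple birth and
\[
 F_{a_1} \sim G + \alpha_{0,a_2} x_{a_1} x_{-a_2} y_{a_2}, \qquad G = \alpha_{0,a_1} x_{-a_1} P_{a_1} + x_{a_1} R',
\]
where $R' \ne 0$ is the sum of the $v$-terms of $P_0$ with $v \ge a_3$.
The variable of lowest index in $G$ is $y_q$, where
\[
 q = \min(a_3, a_1+a_2), \qquad a_2 < q \le N/2.
\]
The cubic $G$ is linear in $x_{a_1}$ with coprime coefficients.
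It is therefore irreducible, and $P_{a_2}$ does not divide it.
So the second event is $a_2$, which is a simple birth and not a death, and
\begin{equation}\label{eq:second}
 F_{a_2} \sim x_{a_2} G + \alpha_{0,a_2} x_{a_1} x_{-a_2} P_{a_2}.
\end{equation}
The variable of lowest index in \eqref{eq:second} is $y_q$, so the third event is $q$.
By time reversal, the last three events are $N-q$, $N-a_2$ and $N-a_1$, and the last two are simple deaths and not births.

\step{2}
List the births $i_1 \le i_2 \le \cdots$ and the deaths $j_1 \le j_2 \le \cdots$ with multiplicity.
The polynomials $F_0$ and $F_{N-1}$ have degree $2$, and their weights are $-N$ and $N$.
By \eqref{eq:birth}, the two lists have the same length $n$, and
\begin{equation}\label{eq:weight}
 \sum_{s=1}^n i_s + \sum_{s=1}^n (N - j_s) = 2N.
\end{equation}
Step 1 shows that $n \ge 3$.

\step{3}
We show that $n = 3$.
Suppose that $n \ge 4$, so that $i = i_{n-1}$ exceeds $a_2$.
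If $i + a_2 < j_1$, then $a_1, a_2 \in A_i$, and (L1) and (L2) show that $i+a_1$ and $i+a_2$ are both births.
This is impossible, since only $i_n$ can come after $i$.
Hence $j_1 \le i_{n-1} + a_2$ and
\[
 \sum_s i_s \ge a_1 + a_2 + i_{n-1} + i_n > j_1 + i_n.
\]
Time reversal gives $\sum_s (N-j_s) > (N-i_n) + (N-j_1)$.
The sum of these two inequalities contradicts \eqref{eq:weight}.

\step{4}
Since $n = 3$, we have $\{i_3, j_1\} = \{q, N-q\}$, and \eqref{eq:weight} gives $j_1 = a_1+a_2$.
Thus $q \in \{a_1+a_2, N-a_1-a_2\}$.
As $q \le a_3 \le a_m$, it remains to show that $a_m = q$.

Suppose that $v = a_m$ exceeds $q$.
Then $q < v < N-q$, so $v$ is not an event, although $y_v$ occurs in $F_{a_2}$.
By (L2), $q$ is a death.
Therefore $q = a_1+a_2$, and $P_q$ divides $F_{a_2}|_{y_q=0}$.
The $a_1$-term of $P_q$ is proportional to $x_{a_2} y_{q+a_1}$.
Comparing the coefficients of $x_{a_2}$ in \eqref{eq:second}, we see that $y_{q+a_1}$ divides $G|_{y_q=0}$.
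This polynomial contains the monomials
\[
 y_{N-a_1}\, y_{a_1+v}\, y_{a_1+N-v} \quad \text{and} \quad x_{a_1}\, y_v\, y_{N-v}.
\]
Since $q \ne v, N-v$, the first one forces $y_{q+a_1} = y_{N-a_1}$.
But $y_{N-a_1}$ does not divide the second one, a contradiction.
\end{proof}

We turn to links that are shorter than $N$.

\begin{definition}[good time]
Fix an integer $b$ with
\begin{equation}\label{eq:b}
 a < b \le N/2, \qquad b,\ N-b \notin \{2a, 3a\}.
\end{equation}
Let $c_j = \#(A_j \cap \{a,b\})$.
We call the time $j$ \emph{good} if $c_j = 2$.
\end{definition}

An index in the $a$-term of $P_j$ and an index in its $b$-term differ by $b-a$ or $N-a-b$.
Neither number is $0$, $a$ or $2a$.
Hence
\begin{equation}\label{eq:good}
 \text{if $j$ is good, then $P_j \notin I_i$ for every $i$.}
\end{equation}
Note that \eqref{eq:b} fails for the shifts of Example~\ref{ex:lyness}.
In the next three statements we are given a link of length $\ell < N$, and $p = \min A_0$.

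\begin{lemma}\label{lem:block}
Let $j$ be a good time that is a death or equals $\ell$.
If all times in the open interval $(0, j-a)$ are good, then $P_0 \in (y_{j-a}, y_j, y_{j+a})$.
In particular, the time $0$ is not good.
\end{lemma}

\begin{proof}
We prove the time-reversed statement: if the good time $i$ is a birth or equals $0$, and all times in $(i+a, \ell)$ are good, then $P_\ell \in I_i$.

Express $P_\ell$ in terms of $W_i$ by means of the system.
Since $\ell < i+N$, the result lies in $K[x_{i-N+1}^{\pm1}, \ldots, x_{i-1}^{\pm1}, x_i]$.
It vanishes at $\eta$, so it is divisible by $F_i$ in this ring.
As $F_i \in (x_i, P_i)$, the singular solution $\xi$ at $i$ satisfies $P_\ell(\xi) = 0$.
Now apply Lemma~\ref{lem:three} and \eqref{eq:good}.
\end{proof}

\begin{lemma}\label{lem:death}
Let $j$ be a death such that all times in $(0,j]$ are good.
\begin{enumerate}
\item[(1)]
We have $j \in \{p+a, N-p-a\}$, $N > 2p+2a$ and $N \ne 2p+3a$.
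The monomials of $P_0$ are $y_p y_{N-p}$, $y_{p+2a} y_{N-p-2a}$, and possibly $y_{p+a} y_{N-p-a}$.
\item[(2)]
If $c_0 \ge 1$, then $j = N-p-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)
Let $\xi$ be the singular solution at $j$ for the reversed direction of time, written in the original indices.
Thus $y_j$ and $P_j$ vanish at $\xi$, and the preceding proof shows that $P_0(\xi) = 0$.
By Lemma~\ref{lem:three}, $P_n(\xi) \ne 0$ for $0<n<j$.
Hence no variable of $P_0$ other than $y_j$ vanishes at $\xi$, and $P_0$ must have at least two terms that do not contain $y_j$.

By Lemma~\ref{lem:block}, these terms are proportional to $y_{j-a} y_{N-j+a}$ and $y_{j+a} y_{N-j-a}$, and the only other possible monomial is $y_j y_{N-j}$.
So $p + a = \min(j, N-j)$.
The first two monomials are distinct, which gives $N > 2p+2a$.
They do not contain $y_j$, which gives $N \ne 2p+3a$.

(2)
Suppose that $j = p+a$.
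At $\xi$, the relation $P_j = 0$, the equation at time $p$ and the relation $P_0 = 0$ read
\[
 x_p\, y_{p+2a} \sim R_j, \qquad x_p\, y_p = R_p, \qquad y_p\, x_{-p} \sim y_{p+2a}\, x_{-p-2a}.
\]
Hence $x_{-p} R_p \sim x_{-p-2a} R_j$ at $\xi$.
By (1), all indices in this relation lie in $(p-N, p) \setminus \{j-N\}$.
By the reversed form of \eqref{eq:free}, it is therefore an identity of polynomials.

It follows that $R_p$ and $R_j$ are reducible, so each consists of its $b$-term alone.
Comparing indices, we obtain the equality of multisets
\[
 \{-p,\ p-b,\ p+b-N\} = \{-p-2a,\ p+a-b,\ p+a+b-N\}.
\]
The number $p+a-b$ exceeds the last two entries on the left, so it equals $-p$.
The number $p+b-N$ is less than the last two entries on the right, so it equals $-p-2a$.
Thus $b = 2p+a$ and $N = 4p+3a$.
Since $p \ge a$, we get $p+2a \le b < N/2$, and so $A_0 \subset \{p, p+a, p+2a\}$.
If $a$ or $b$ belongs to $A_0$, then $p = a$ and $b = 3a$, contrary to \eqref{eq:b}.
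\end{proof}

The following inequality is the key to the degree growth.

\begin{proposition}\label{prop:short}
Every link of length $\ell < N$ satisfies
\[
 \sum_{0<j<\ell} (2 - c_j) \ge \frac{c_0 + c_\ell}{2}.
\]
\end{proposition}

\begin{proof}
Suppose not.
Then the LHS is $0$ or $1$.

\step{1}
Let the LHS be $0$.
All times in $(0,\ell)$ are good, and by time reversal we may assume that $c_0 \ge 1$.
The last event is a death, by the reversed form of (L3).
By Lemma~\ref{lem:death}, the only death is $N-p-a$, and the three times
\[
 p, \quad p+a, \quad N-p-2a
\]
are distinct and precede it.
The first is a birth by (L3).
So are the other two by (L2), because $y_{p+a}$ occurs in $F_p$ and $y_{N-p-2a}$ occurs in $F_0$.
However, the reversed form of Lemma~\ref{lem:death}(1) allows births at no more than two times.

\step{2}
Let the LHS be $1$.
One time $r \in (0,\ell)$ has $c_r = 1$, and the others are good.
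Since $c_0 + c_\ell \ge 3$, we may assume that $c_0 \ge 1$ and $c_\ell = 2$.
The reversed form of Lemma~\ref{lem:block} shows that
\begin{equation}\label{eq:nobirth}
 \text{there is no birth $i \ne r$ with $i \ge r-a$.}
\end{equation}
In particular $r \ge p$, by (L3).
We show that $r = p$.

Suppose that $r > p$.
If there were no death before $r$, then by (L1) and (L2) the times $p, p+a, p+2a, \ldots$ would be births as long as they are less than $r$.
This contradicts \eqref{eq:nobirth}.
So there is a death before $r$, and Lemma~\ref{lem:death} applies to it.
In particular,
\[
 p + a < N-p-a < r.
\]
Next, there is no birth after $r$.
By the reversed forms of (L1) and (L2), the times $\ell-a, \ell-2a, \ldots$ are deaths as long as they exceed $r$.
Hence some $j \in (r, r+a]$ is a death or equals $\ell$, and Lemma~\ref{lem:block} gives $P_0 \in (y_{j-a}, y_j, y_{j+a})$.

Since $j-a > p$ and $j+a > N-p$, the monomial $y_p y_{N-p}$ forces $N-p \in \{j-a, j\}$.
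Then only $y_{N-p-a}$, among the three generators, can occur in another term of $P_0$.
It does not divide $y_{p+2a} y_{N-p-2a}$, because $N \ne 2p+3a$.
This contradiction shows that $r$ is the first event.

\step{3}
Reverse time.
Now $c_0 = 2$, $c_\ell \ge 1$, and $r$ is the last event.
The first event is $a$, and by Lemma~\ref{lem:block} there is no death before $r$.
The reversed form of \eqref{eq:first} is
\begin{equation}\label{eq:last}
 F_{r-1} \sim (\alpha X P_r + y_r R_\ell)/\gamma',
\end{equation}
where $X$ is a variable and $\alpha \in K^\times$.
So $F_{r-1}$ has degree at most $3$, while each event before $r$ raises the degree.
Therefore either $r = a$, or $a$ is the only event before $r$ and $\gamma' \sim 1$.

In both cases we use the two monomials
\[
 M_1 = x_{-a}\, x_{a-b}\, x_{a+b-N}, \qquad M_2 = x_a\, x_{-b}\, x_{b-N},
\]
which come from the $b$-terms in $x_{-a} P_a$ and $x_a R_0$.
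By inspection, they have a common variable only if $N = a+2b$, and this variable is then $x_{-b}$.
After division by $x_{-b}$, their weight is $a+b-N$.
This is the weight of $P_n$ only when $2n = a+b$.

\step{4}
Let $r = a$.
Then $F_a \sim P_\ell$ has degree $2$, so by \eqref{eq:first}, $P_a$ and $R_0$ are monomials with a common variable.
Here $R_0 \sim x_{-b} x_{b-N}$, which by \eqref{eq:b} is coprime to the $a$-term $x_0 x_{2a-N}$ at time $a$.
Since $c_a = 1$, it follows that $P_a$ is a $b$-term.
By Step 3, $N = a+2b$ and $2\ell = a+b$.

The two terms of $P_\ell$ contain $x_a$ and $x_{-a}$, respectively.
Since $c_\ell \ge 1$, one of the numbers
\[
 \ell - a = (b-a)/2, \qquad \ell + a = (b+3a)/2
\]
belongs to $\{a, b, N-b, N-a\} = \{a, b, a+b, 2b\}$.
As $a<b$, this forces $b = 3a$, contrary to \eqref{eq:b}.

\step{5}
Let $r > a$.
Then $F_{r-1} \sim F_a$, and $r \le 2a$ because $y_{2a}$ occurs in $F_a$.
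By \eqref{eq:first} and \eqref{eq:last},
\[
 (\alpha_{0,a}\, x_{-a} P_a + x_a R_0)\big|_{y_r = 0} \sim X P_r.
\]
If $r < 2a$, the substitution does not change the irreducible polynomial $P_a$.
The LHS is then either irreducible or proportional to $x_{-a} P_a$, and both are impossible because $P_r$ is a quadric with $P_r \not\sim P_a$.
If $r = 2a$, then by \eqref{eq:b} both $M_1$ and $M_2$ survive the substitution, and $X$ divides both.
Step 3 gives $2r = a+b$, that is, $b = 3a$.
This is again contrary to \eqref{eq:b}.
\end{proof}

For the rest of this section we consider the recurrence \eqref{eq:somos} of Theorem~\ref{thm:rank1}, with $a = \min A$.
Some $b \in A$ satisfies \eqref{eq:b}.
Otherwise, since $\#A \ge 3$, the pairs of shifts would be exactly $\{a,N-a\}$, $\{2a,N-2a\}$ and $\{3a,N-3a\}$, and $a + 2a + (N-3a) = N$ would make the recurrence of BKP type.
We fix such a $b$.

\begin{definition}[series solution]
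Let $\kappa = K(u_1, \ldots, u_N)$ be a rational function field.
Consider a solution of \eqref{eq:somos}, defined from some time on, whose entries are nonzero formal Laurent series in $\epsilon$ over $\kappa$.
Let $J_j$ be the determinant of the matrix $(x_n^{-1} \partial x_n/\partial u_i)$, where $j-N < n \le j$ and $1 \le i \le N$.
We call the solution a \emph{series solution of index $\rho \in \{0,1\}$} if some $J_j$ has order $\rho$ in $\epsilon$.
\end{definition}

For a series solution, let $\omega_n$ and $\bar x_n$ be the order and the leading coefficient of $x_n$.
Put
\[
 Y_v(j) = \frac{\alpha_{j,v}\, x_{j-v} x_{j-N+v}}{x_j x_{j-N}}, \qquad D_v(j) = \operatorname{ord} Y_v(j), \qquad \theta_j = D_a(j) + D_b(j).
\]
In terms of the shift $(\sigma \omega)_n = \omega_{n-1}$, we have
\begin{equation}\label{eq:Q}
 D_v = -Q_v \omega, \qquad Q_v = (1-\sigma^v)(1-\sigma^{N-v}).
\end{equation}
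Since $\sum_v Y_v(j) = 1$, the minimum of $D_v(j)$ over $v \in A$ is at most $0$.
We call $j$ a \emph{cancellation} if it is negative.

Let $A_j \subset A$ be the set on which the minimum is attained, let $\bar P_j$ be the sum of the corresponding terms of $P_j$, and let $c_j = \#(A_j \cap \{a,b\})$.
At a cancellation we have $\bar P_j(\bar x) = 0$.
At every other time we have $\bar x_j \bar x_{j-N} = \bar P_j(\bar x)$.

\begin{lemma}\label{lem:jacobian}
A series solution of index $0$ has no cancellation.
At a cancellation $j$ of a series solution of index $1$, we have $\min_v D_v(j) = -1$, and the $\bar x_n$ with $j-N \le n \le j$, $n \ne j - \min A_j$, are algebraically independent over $K$.
\end{lemma}

\begin{proof}
Logarithmic differentiation with respect to $u_1, \ldots, u_N$ gives
\[
 d\log x_j + d\log x_{j-N} = \sum_{v} Y_v(j)\, (d\log x_{j-v} + d\log x_{j-N+v}).
\]
This is a linear relation among $N+1$ vectors of length $N$.
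It shows that $J_j = \pm J_{j-1}$, which is the well-known invariance of the logarithmic volume form.

Let $j$ be a cancellation and $p = \min A_j$.
Then $\#A_j \ge 2$, so $p < N/2$.
By the same relation, the determinant obtained by omitting $d\log x_{j-p}$ is $\pm Y_p(j) J_j$.
Its entries have nonnegative order, so $D_p(j) + \rho \ge 0$.
As $D_p(j) < 0$, we get $\rho = 1$ and $D_p(j) = -1$, and the determinant has order $0$.
Its constant term is the logarithmic Jacobian of the leading coefficients, so Lemma~\ref{lem:standard}(1) applies.
\end{proof}

Consequently,
\begin{equation}\label{eq:theta}
 \theta_j \ge -c_j \ \text{ at a cancellation}, \qquad \theta_j \ge 2 - c_j \ge 0 \ \text{ at any other time}.
\end{equation}
Moreover, between two consecutive cancellations the leading coefficients form a link for the bilinear system $(\bar P_j)$, up to a shift of time.

We call a cancellation $j$ \emph{primary} if $\omega$ agrees on $[j-N, j)$ with a sequence $\tilde\omega \colon \Z \to \Z$ such that $Q_v \tilde\omega = 0$ for all $v \in A$.
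This holds, for example, if $\omega$ vanishes on $[j-N,j)$.

\begin{lemma}\label{lem:primary}
Let $0$ be a primary cancellation.
Then there is no cancellation in $(0, N+a]$, and
\[
 \sum_{j=0}^{N+a} \theta_j z^j = -2 + z^a + z^b + z^{N-b} + z^{N-a} + z^{N+a}.
\]
If $\omega$ vanishes on $[-N,0)$, then $\omega_N = -1$.
\end{lemma}

\begin{proof}
Multiplying $x_n$ by $\epsilon^{-\tilde\omega_n}$ gives a series solution with the same $Y_v$ and $J_j$.
So we may assume that $\omega$ vanishes on $[-N,0)$.
By Lemma~\ref{lem:jacobian}, $\omega_0 = 1$, and the values of $x_n$ ($-N<n<N$) at $\epsilon = 0$ form the singular solution $\xi$ at $0$ of the recurrence \eqref{eq:somos}.
Every time is good for this recurrence, so Lemma~\ref{lem:three} gives $P_j(\xi) \ne 0$ for $0 < j < N+a$, $j \ne N$.

Suppose that $P_N(\xi) = 0$.
Replace $\xi_0$ by a new indeterminate.
The result is a link of length $N$ for the system of Proposition~\ref{prop:confine}, so the recurrence is of BKP type, contrary to our assumption.

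Hence $\omega_N = -1$, and $\omega_j = 0$ for all other $j \in (0, N+a)$.
At time $N+a$, the $a$-term has order $-1$ and all other terms have order $0$, so $\omega_{N+a} = -1$.
The assertions now follow from \eqref{eq:Q}.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $0$ and $\ell$ be consecutive cancellations.
If $\ell$ is not primary, then
\[
 \sum_{0<j<\ell} \theta_j \ge \frac{c_0+c_\ell}{2}.
\]
\end{lemma}

\begin{proof}
For $\ell < N$ this follows from Proposition~\ref{prop:short} and \eqref{eq:theta}.
Let $\ell \ge N$.
The polynomial $T_v = Q_v/(1-\sigma)^2$ has degree $N-2$, and all its $N-1$ coefficients are positive.
By \eqref{eq:Q},
\[
 T_u D_v = T_v D_u \quad (u, v \in A).
\]
The interval $(0,\ell)$ contains at least $N-1$ times, and all $D_v$ are nonnegative on it.
So if one $D_u$ vanishes identically on this interval, then all the $D_v$ do.
If none does, then $D_a$ and $D_b$ each contribute at least $1$ to the sum, and we are done.

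Suppose that all the $D_v$ vanish on $(0,\ell)$.
Extend $\omega|_{(-N,\ell)}$ to a sequence $\tilde\omega \colon \Z \to \Z$ with $Q_a \tilde\omega = 0$.
Then $T_a Q_v \tilde\omega = T_v Q_a \tilde\omega = 0$.
Thus $Q_v \tilde\omega$ satisfies a linear recurrence of order $N-2$ and vanishes at $N-1$ consecutive times.
It is therefore zero, and $\ell$ is primary.
\end{proof}

\begin{proposition}\label{prop:positive}
Let $j_0$ be a primary cancellation and let $z = (2/3)^{2/N}$.
\begin{enumerate}
\item[(1)] If $\sum_{j \ge j_0} \theta_j z^j$ converges absolutely, then its sum is nonnegative.
\item[(2)] If $\theta_j = 0$ for all large $j$, then $\sum_{j \ge j_0} \theta_j > 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cut the times $j \ge j_0$ into blocks, starting a new block at each primary cancellation.
It suffices to prove both statements for a single block, finite or not, and we may assume that it starts at $0$.
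For $n \ge 0$, let $\Pi_n$ be the sum of $\theta_j$ over the times $j \le n$ of the block.

By Lemma~\ref{lem:primary}, $\Pi_{N+a} = 3$.
Let $n_1 < n_2 < \cdots$ be the later cancellations in the block, all of which exceed $N+a$.
By Lemma~\ref{lem:gap} and \eqref{eq:theta},
\[
 \Pi_{n_s} \ge 3 + \sum_{i=1}^{s-1} \frac{c_{n_i} + c_{n_{i+1}}}{2} - \sum_{i=1}^{s} c_{n_i}
 = 3 - \frac{c_{n_1} + c_{n_s}}{2} \ge 1.
\]
Since $\Pi_n$ decreases only at cancellations, $\Pi_n \ge 1$ for all $n \ge N-b$.
This proves (2).

It also shows, together with Lemma~\ref{lem:primary}, that every $\Pi_n$ is at least the corresponding partial sum of the coefficients of $-2 + z^a + z^b + z^{N-b}$.
Hence the block contributes
\[
 (1-z) \sum_{n \ge 0} \Pi_n z^n \ge -2 + z^a + z^b + z^{N-b} \ge -2 + 3z^{N/2} = 0,
\]
which proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank1}]
\step{1}
We first attach a series solution to each singularity.
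Fix $j \ge N$.
The field $K(x_0, \ldots, x_{N-1}) = K(W_{j-1})$ is freely generated by $P_j$ and the $N-1$ members of $W_{j-1}$ other than $x_{j-a}$.
Send $P_j$ to $u_1 \epsilon$ and these members to $u_2, \ldots, u_N$.
This embeds the field in $\kappa((\epsilon))$, and the order in $\epsilon$ is the $P_j$-adic valuation of $K[W_{j-1}]$.
Since
\[
 \frac{1}{x_{j-a}} \frac{\partial x_{j-a}}{\partial u_1} = \frac{\epsilon}{u_1 \epsilon - R_j},
\]
we obtain a series solution of index $1$.
Its orders vanish on $[j-N,j)$, and $j$ is a primary cancellation.

\step{2}
We prove (1) by taking $j = N$.
Lemma~\ref{lem:primary} gives $\omega_{2N} = -1$.
If only finitely many $\omega_n$ were nonzero, then \eqref{eq:Q} would give $\sum_{j \ge N} \theta_j = 0$, contrary to Proposition~\ref{prop:positive}(2).

\step{3}
Let $t = x_0$ and $K' = K(x_1, \ldots, x_{N-1})$.
Let $\nu$ be a place of $K'(t)$ over $K'$ other than $0$ and $\infty$.
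Suppose that $\nu(x_j) \ne 0$ for some $j$, and take the least such $j$.
Then $j \ge N$ and $\nu(P_j) > 0$.

The residues of $W_{j-1}$ generate the same field as those of $W_{N-1}$, and this field has transcendence degree $N-1$ over $K$.
So the kernel of the residue map on $K[W_{j-1}]$ is $(P_j)$.
Thus $\nu$ is the $P_j$-adic valuation, and Step 1 applies to it.

\step{4}
We prove (2).
We have $x_N = P_N/t$, the iterates $x_n$ with $N<n<N+a$ belong to $K'$, and $x_{N+a} = \beta/t + \beta'$ with $\beta, \beta' \in K'^{\times}$.
At the zero $t = -\beta/\beta'$, Step 3 applies with $j = N+a$.
By Lemma~\ref{lem:primary}, $x_{2N+a}$ has a pole there.

\step{5}
Suppose that (3) is false.
Let $z = (2/3)^{2/N}$, and for each place $\nu$ of $K'(t)$ over $K'$ put
\[
 \Theta_\nu = \sum_{j \ge N} \nu\big(Y_a(j) Y_b(j)\big)\, z^j.
\]
By our supposition, $\sum_n (\deg_t x_n) z^n$ converges.
So by Lemma~\ref{lem:standard}(2), the double series over $\nu$ and $j$ converges absolutely, and
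\begin{equation}\label{eq:product}
 \sum_\nu (\deg \nu)\, \Theta_\nu = 0.
\end{equation}

Let $\nu \ne 0, \infty$.
If all iterates are units at $\nu$, then $\Theta_\nu = 0$.
Otherwise $\Theta_\nu \ge 0$, by Step 3 and Proposition~\ref{prop:positive}(1).

For $\nu = 0, \infty$, put $t = u_N \epsilon^{\pm1}$ and $x_n = u_n$ for $0<n<N$.
This is a series solution of index $0$, so every term of $\Theta_\nu$ is nonnegative by Lemma~\ref{lem:jacobian}.
At $t = 0$, the $a$-term of $P_{N+a}$ has order $-1$ and the other terms have order $0$.
Hence $D_b(N+a) = 1$ and $\Theta_0 > 0$.
This contradicts \eqref{eq:product}.
\end{proof}

\section{Reductions}\label{sec:reductions}

Reductions are normally used to transfer good properties from a lattice equation to a recurrence \cite{FZ,Mase16,Mase24}.
We use the contrapositive, following one initial variable at a time.

\begin{lemma}\label{lem:cone}
Let $o$ be a minimal element of a light-cone regular domain $H$ and let $s \in S$.
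Regard $f_{o+s}$ as a rational function of $f_o$ over the field generated by the other initial variables.
Then its degree, and whether it is a Laurent polynomial, depend only on $s$.
\end{lemma}

\begin{proof}
The cone $C = o+S$ is light-cone regular and is contained in $H$.
We show that the iterates $f_h$ ($h \in C_0$), computed on $H$, are algebraically independent, and that none of them except $f_o$ depends on $f_o$.
Passing from $C$ to $H$ is then an extension of the field of constants.
This proves the lemma, since all cones are translates of one another.

As $o$ is minimal, $f_o$ appears only in the equation that defines $f_{o+w}$.
So $f_h$ can depend on $f_o$ only if $h = o$ or $h \in C+w$, and $C+w$ does not meet $C_0$.

Let $B \subset C_0$ be finite, and let $E$ be the finite set of points of $H \setminus C$ that lie below some point of $B$.
We can remove the points of $E$ from $H$ one by one, each being minimal when it is removed.
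These are the domain mutations of \cite{Mase24}.
Removing $g$ replaces the initial variable $f_g$ by $f_{g+w}$, which is a birational change.
In the end $B$ lies in the initial boundary of $H \setminus E$, so the $f_h$ ($h \in B$) are algebraically independent.
\end{proof}

Let $\varphi \colon L \to \Z$ be a surjective linear map that is positive and injective on $V$, and let $N = \varphi(w)$.
The \emph{reduction} of \eqref{eq:lattice} by $\varphi$ is the recurrence
\[
 x_j x_{j-N} = \sum_{i=1}^m \alpha_i\, x_{j-\varphi(v_i)}\, x_{j-N+\varphi(v_i)},
\]
which has the form \eqref{eq:somos} with $\#A = m$.
The domain $H^\varphi = \{h \mid \varphi(h) \ge 0\}$ is light-cone regular.
Its initial boundary is $\{h \mid 0 \le \varphi(h) < N\}$, and all points of $\ker \varphi$ are minimal in it.

\begin{lemma}\label{lem:reduction}
The iterates of the reduction satisfy
\[
 \deg_{x_0} x_n \le \sum_{s \in S,\ \varphi(s) = n} \delta(s).
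\]
If \eqref{eq:lattice} has the Laurent property on some light-cone regular domain, then every $x_n$ is a Laurent polynomial in $x_0$ over $K(x_1, \ldots, x_{N-1})$.
\end{lemma}

\begin{proof}
On $H^\varphi$, substitute $x_{\varphi(g)}$ for each initial variable $f_g$.
Since no $x_n$ is zero, induction shows that $f_h$ is a quotient of two polynomials that survive the substitution, and that it becomes $x_{\varphi(h)}$.
The same is then true of $f_h$ written in lowest terms.

The variables sent to $x_0$ are the $f_o$ with $o \in \ker\varphi$.
Such a variable occurs in $f_h$ only if $h-o \in S$, and then with degree at most $\delta(h-o)$ in the numerator and in the denominator.
This gives the inequality.

If the equation has the Laurent property on some domain, then by Lemma~\ref{lem:cone}, $f_h$ is a Laurent polynomial in each such $f_o$.
Its denominator is therefore a monomial in these variables times a polynomial free of them.
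This gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (2)$\Rightarrow$(3) and (4)$\Rightarrow$(5) are trivial.

\step{1}
Suppose that (1) fails, and let $\varepsilon > 0$.
Choose a rational linear form close to $\tau$ that does not vanish on any nonzero vector of the form
\[
 u - u' \quad \text{or} \quad u + u' + u'' - w \qquad (u, u', u'' \in V).
\]
Rescaling it, we obtain a map $\varphi$ as above such that $\tau \le (1+\varepsilon)\varphi/N$ on $S$ and the reduction is not of BKP type.

By Theorem~\ref{thm:rank1}(2) and Lemma~\ref{lem:reduction}, condition (3) fails.
The number of $s \in S$ with $\varphi(s) = n$ is $O(n^{\operatorname{rank} L})$, so the same lemma gives
\[
 \deg_{x_0} x_n = O\big(n^{\operatorname{rank} L}\, \Delta((1+\varepsilon) n/N)\big).
\]
By Theorem~\ref{thm:rank1}(3), $\limsup \Delta(r)^{1/r} \ge (9/4)^{1/(1+\varepsilon)}$.
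Since $\varepsilon$ is arbitrary, condition (5) fails.

\step{2}
We recall why (1) implies (2).
The autonomous Hirota-Miwa and discrete BKP equations have the Laurent property on every light-cone regular domain, and the coefficients of their iterates are integer polynomials in the $\alpha_i$ \cite{FZ}.
Every reduction of such an equation has the Laurent property on every light-cone regular domain \cite[Proposition~3.4]{Mase16}, \cite[Proposition~4.2]{Mase24}.

\step{3}
We show that (1) implies (4).
The argument rests on the boundedness of the exponents in the three-dimensional equations, which is known \cite{CS,Speyer}; we verify the case that we need.

Fix $\varphi$ as above.
If $m = 3$, label the shifts so that $v_1+v_2+v_3 = w$.
If $m = 2$, label them so that $\varphi(v_1) < \varphi(v_2) \le N/2$, and put $v_3 = w-v_1-v_2$ and $\alpha_3 = 0$.
In both cases all $\varphi(v_i)$ are positive.
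Define $\psi \colon \Z^3 \to L$ by $\mathbf{e}_i \mapsto v_i$, let $\mathbf{1} = (1,1,1)$, and consider
\[
 \phi_g\, \phi_{g-\mathbf{1}} = \sum_{i=1}^3 \beta_i\, \phi_{g-\mathbf{e}_i}\, \phi_{g-\mathbf{1}+\mathbf{e}_i}
\]
on $\psi^{-1}(H^\varphi)$, with indeterminates $\beta_i$.
By \cite{FZ}, the iterates are Laurent polynomials over $\Z[\beta_1,\beta_2,\beta_3]$.
They specialize to the iterates on $H^\varphi$ under $\beta_i \mapsto \alpha_i$ and $\phi_g \mapsto f_{\psi(g)}$.

This recurrence is subtraction-free.
So the highest exponent of $\phi_0$ in $\phi_g$, and the negative of the lowest, both satisfy
\[
 X_g + X_{g-\mathbf{1}} = \max_i\, (X_{g-\mathbf{e}_i} + X_{g-\mathbf{1}+\mathbf{e}_i}).
\]
Direct substitution shows that the two solutions are as follows, with the value $0$ at all points not mentioned.
\begin{itemize}
\item The first is $1$ at $0$, $-1$ at $\mathbf{1}$, and $1$ on $(2,2,2) + \Z_{\ge 0}^3$.
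\item The second is $-1$ at $0$, and $1$ on $\mathbf{1} + \Z_{\ge 0}^3$.
\end{itemize}
By translation, each variable $\phi_{g'}$ with $g' \in \ker\psi$ occurs in $\phi_g$ only with exponents in $\{-1,0,1\}$, and only if $g-g' \in \Z_{\ge 0}^3$.
For $\psi(g) = s$, there are $O(\varphi(s)^2)$ such points $g'$.
Hence $\delta(s) = O(\varphi(s)^2)$.
Since $\varphi$ is bounded by a multiple of $\tau$ on $S$, condition (4) follows.
\end{proof}

\section{Conclusion}

We have shown that, within the class of autonomous Hirota bilinear equations on free lattices, the Laurent property is an exact test of integrability.
The equations that pass it are the reductions of the Hirota-Miwa and discrete BKP equations, and they can be recognized from their shifts alone.
No special choice of nonzero coefficients produces a further example, and the degree growth is either at most quadratic or exponential.
For recurrences, not even non-autonomous coefficients can make another shape integrable.

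Two ideas were used.
The first is a conservation law for the weight of the relation $F_j$, which allows a singularity to be confined at the first opportunity only in the BKP case.
The second is an inequality between consecutive cancellations, which replaces the knowledge of the whole singularity pattern in Halburd's method.

Some questions remain open.
Lattices with torsion, which encode systems with several tau functions \cite{Mase24}, are not covered, because a reduction to $\Z$ can merge their terms.
We do not claim that the constant $9/4$ is optimal.
Finally, our theorems concern generic initial values, so they do not decide whether the Somos-$k$ sequence starting from $1, \ldots, 1$ is non-integral for every $k \ge 8$.

\appendix
\section{Algebraic tools}\label{app}

\begin{lemma}\label{lem:transform}
Let $B$ be a polynomial ring over $K$ and let $P \in B \setminus \{0\}$.
Let $F = \sum_{s=0}^d g_s y^s \in B[y]$ be irreducible, with $d \ge 1$ and $g_0 g_d \ne 0$.
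Put $\gamma = \gcd_s (g_s P^s)$.
Then $\gamma$ divides $P^d$, and
\[
 \gamma^{-1} x^d F(P/x) = \gamma^{-1} \sum_{s=0}^d g_s P^s x^{d-s}
\]
is irreducible in $B[x]$.
\end{lemma}

\begin{proof}
The $g_s$ have no common factor and $\gamma$ divides every $g_s P^d$, so $\gamma$ divides $P^d$.
Over the field of fractions of $B$, the substitution $y = P/x$ is an isomorphism of Laurent polynomial rings.
Hence $x^d F(P/x)$, whose constant term is nonzero, is irreducible over this field.
Its content is $\gamma$, so Gauss's lemma completes the proof.
\end{proof}

The following facts are standard and hold in every characteristic.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(1)]
If $N$ elements of $K(u_1, \ldots, u_N)$ have a nonzero Jacobian determinant, then they are algebraically independent over $K$.
\item[(2)]
Let $Y$ be a nonzero rational function of one variable over a field $K'$.
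Then
\[
 \sum_\nu (\deg\nu)\, \nu(Y) = 0, \qquad \sum_\nu (\deg\nu)\, |\nu(Y)| = 2 \deg Y,
\]
where $\nu$ runs over the normalized places of the function field over $K'$, and $\deg \nu$ is the degree of the residue field.
\end{enumerate}
\end{lemma}

\end{document}
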